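# Minimax Separation Rates for Testing a Distribution up to Permutation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We test whether a categorical distribution on $k$ labels equals a given one after relabeling. Gao (2018) treated fixed $k$ and null hypotheses with a clear cluster structure, and asked for the non-asymptotic minimax separation and for a theory with growing $k$. We determine the separation over nulls with at most $d$ distinct values. No condition is placed on the gaps between the values, and the constants do not depend on $n$, $k$ or $d$. In the Gaussian model the squared separation is $k^{1-1/(2D)}/(nD)$, where $D=d\wedge(3+\log k)$. The categorical model has different exponents. For fixed $d\ge3$ and a fixed small Hellinger distance, the necessary and sufficient sample size is of order $k^{(4d-6)/(4d-5)}$. Our categorical bounds match except for small $d$ in the window $k<n\lesssim k\log k$. For unrestricted nulls, and for two samples, the squared separation is $1\wedge k/(n\log k)$ for all $n$ and $k$.

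## 1 Introduction

Let $X_1,\dots,X_n$ be drawn independently from $p=(p_1,\dots,p_k)$, and let $q$ be a known probability vector. When labels carry no meaning, as in clustering, the natural goodness-of-fit question is whether $p$ is a permutation of $q$. In the Gaussian version one observes $X\sim N(\theta,n^{-1}I_k)$ and asks whether $\theta$ is a permutation of a known $\mu$. The relevant distances are
$$\ell(\theta,\mu)=\min_{\pi\in S_k}\|\theta-\mu_\pi\|_2,\qquad H(p,q)=\ell(\sqrt p,\sqrt q).$$

Gao [8], whose categorical distance is $2H$, built chi-squared tests for both problems. For fixed $k$, their power tends to one exactly when $\sqrt n$ times the distance diverges, and their local risk is optimal or nearly optimal. The optimality theory requires each gap between null values to be much larger or much smaller than $n^{-1/2}$. Growing $k$ and non-asymptotic separation are the first and third open problems in [8, Section 9]. Both are addressed here.

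Fix $\alpha\in(0,1)$. The separation at $\mu$ is the infimum of all $\rho$ for which some possibly randomized test $\phi$ satisfies
$$\sup_{\ell(\theta,\mu)=0}\mathbb P_\theta\phi+\sup_{\ell(\theta,\mu)>\rho}\mathbb P_\theta(1-\phi)\le\alpha .$$
Let $\rho_G(n,k,d)$ be its supremum over all $\mu\in\mathbb R^k$ with at most $d$ distinct entries. Define $\rho_C(n,k,d)$ in the same way for the categorical model and the distance $H$. The alternative is unrestricted in both cases. For $2\le d\le k$, put $D=d\wedge(3+\log k)$ and
$$\psi_G=\frac{k^{1-\frac1{2D}}}{D},\qquad
\psi_C=\begin{cases}\dfrac kD\Big(\dfrac{\sqrt n}{k}\Big)^{\frac1{2D-2}},& d\ge3\text{ and }n\le k,\\[3mm]
\dfrac1D\,k^{1-\frac1{\max(2D,\,4D-8)}},&\text{otherwise.}\end{cases}$$
Our main result is
$$\rho_G^2\asymp\frac{\psi_G}{n},\qquad \rho_C^2\asymp1\wedge\frac{\psi_C}{n},\tag{1}$$
with constants depending only on $\alpha$. The first formula holds for all $n,k,d$. The second is proved for all $n,k,d$ except when both $k<n<C_0k\log k$ and $3\le d<\sqrt{\log k}$. There we prove the lower bound and a weaker upper bound.

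When $d=1$ the labels play no role, and the rate $\sqrt k/n$ is known [1, 6, 14]. Formula (1) shows that a second null value already raises $\sqrt k$ to $k^{3/4}$, and that the cost saturates at $k/\log k$. It also shows that the Gaussian and categorical problems, which behave alike for fixed $k$, have different rates when $k$ grows.

The closest work on large alphabets concerns estimation. Valiant and Valiant [15] found that order $k/\log k$ samples suffice to learn a distribution up to permutation at constant accuracy. Han, Jiao and Weissman [9] obtained the sorted $\ell_1$ rate $\sqrt{k/(n\log n)}+\tilde\Theta(\sqrt{k/n}\wedge n^{-1/3})$, in which the logarithmic gain is available only up to about $n=k^3$. So the order $k/\log k$ is not new at constant accuracy. Our test keeps this gain for every $n$, and does so in the stronger distance $H$. Kania, Wasserman and Balakrishnan [12] test a binomial mixing distribution in $W_1$, against arbitrary nulls and against point masses. Other label-related problems are uniformity on an unknown support [2], and identity testing when $p$ is promised to be a permutation of $q$ [4]. None of these works gives the dependence on $d$.

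Exponents of order $1/d$ are familiar from finite mixtures [11, 17]. Hermite interpolation is used to compare mixing distributions through their moments in [17], and also in [3]. Those comparisons concern a finite law with bounded support. We need unbounded support, the quadratic cost, and the exact order in $d$. We obtain these by interpolating complex exponentials, which gives a one-sided form of Turán's lemma (see [13]). Our lower bounds use a permanent inequality of Han and Niles-Weed [10]. They also use two known devices: hiding light categories among heavy ones, as in closeness testing [5], and matching moments with an atom at zero, as in support estimation [16].

Section 2 states the interpolation tools. Sections 3 and 4 construct the tests, and Section 5 gives the lower bounds. Section 6 treats two samples, Section 7 lists what remains open, and Section 8 contains the proofs.

Throughout, $c$ and $C$ are positive constants that depend only on $\alpha$ and may change from line to line. We write $\ell_\infty(\theta,\mu)=\min_\pi\|\theta-\mu_\pi\|_\infty$. Both $\ell$ and $\ell_\infty$ are attained by sorting the two vectors. For a nonnegative vector let $\theta^\pm=(\theta,-\theta)$, so that $\ell(\theta^\pm,\mu^\pm)^2=2\ell(\theta,\mu)^2$. Set $\delta=\alpha/10$ and $R=\sqrt{2\log(4k/\delta)}$. Then any $2k$ standard normal variables all lie in $[-R,R]$ with probability at least $1-\delta$. Finally, $\xi$ is a fixed symmetric random variable whose characteristic function $\kappa$ is smooth and supported in $[-1,1]$. All its moments are finite.

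## 2 Power Sums and Interpolation

Let $v_1,\dots,v_s$ be points of the unit circle or of the real line, with repetitions allowed. For even $r\in[2,2s]$, call the list *$(r,\eta)$-spread* if any $r/2+1$ of its entries include two at distance at least $\eta$. Every list is $(2s,1)$-spread. Let $w_1,\dots,w_{2s}$ be the list with each entry written twice, and let $\Pi_m(w)=\prod_{i\le m}(w-w_i)$.

**Proposition 2.1.** *On the circle let $F(w)=w^N$ for an integer $N\ge0$. On the line let $F(w)=e^{iNw}$ for a real $N\ge0$. If the list is $(r,\eta)$-spread, then*
$$F(w)=\sum_{m<2s}c_m\Pi_m(w)+c_{2s}(w)\,|\Pi_{2s}(w)|,\tag{2}$$
*where, for all $m\le 2s$ and uniformly in $w$,*
$$|c_m|\le e^r(1\vee N/r)^r\,(N\wedge 2/\eta)^{(m-r)_+}.$$

The function $|\Pi_{2s}|$ is a nonnegative algebraic or trigonometric polynomial that vanishes on the list. Hence power sums of low order control the remainder, even if only one of the two vectors being compared has few values.

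For $\theta,\mu\in\mathbb R^K$ define
$$\Delta(\omega)=\sum_j\big(e^{i\omega\theta_j}-e^{i\omega\mu_j}\big),\qquad \bar\Delta(\Omega)=\Big(\frac1\Omega\int_0^\Omega|\Delta|^2\Big)^{1/2},$$
and define the seminorm
$$\|\Delta\|_{s,\tau}^2=\frac1\tau\int_0^{2s\tau}|\Delta|^2+\sum_{m=1}^s|\Delta(m\tau)|^2 .$$

**Proposition 2.2.** *Let $\tau,\eta\in(0,1]$. Suppose every $e^{i\tau\mu_j}$ belongs to an $(r,\eta)$-spread list of length $s$. Then for all $\Omega\ge1$,*
$$\bar\Delta(\Omega)\le C^s\eta^{-(2s-r)}\|\Delta\|_{s,\tau}\Big(1\vee\frac{\Omega}{\tau r}\Big)^r .$$

The next result turns such a growth bound into a bound on $\ell$.

**Proposition 2.3.** *For each $A\ge2$ there are $c_A,C_A>0$ with the following property. Let $2\le d\le c_A\log k$, $r\ge 2d$, $0<B\le\sqrt k$ and $(B/k)^{2/r}\ge k^{-1/4}$. Let $\theta,\mu\in\mathbb R^K$ with $K\le2k$, where $\mu$ has at most $2d$ values and $\ell_\infty(\theta,\mu)\le A\sqrt{\log k}$. If*
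$$\bar\Delta(\Omega)\le A^dB\,(1\vee\Omega/\sqrt d)^r\qquad\text{for }1\le\Omega\le\sqrt d\,(k/B)^{1/r},\tag{3}$$
*then $\ell(\theta,\mu)^2\le C_A\,(k/d)(B/k)^{2/r}$.*

## 3 The Gaussian Model

Multiply $X,\theta,\mu$ by $\sqrt n$, so that the noise has unit variance. An unbiased estimator of $\Delta$ is
$$\hat\Delta(\omega)=\sum_j\big(e^{\omega^2/2}e^{i\omega X_j}-e^{i\omega\mu_j}\big).$$
For $d\le c\log k$, take $\tau=d^{-1/2}$ and reject when
$$\ell_\infty(X,\mu)>R\qquad\text{or}\qquad\|\hat\Delta\|^2_{d,\tau}>3de^{4d}k/\delta.\tag{4}$$
For larger $d$ we use the test of Section 6.

**Theorem 3.1.** *For all $n\ge1$ and $2\le d\le k$, we have $\rho_G^2\le C\psi_G/n$.*

The test never decides which null values form a cluster. In particular, it covers the gaps of order $n^{-1/2}$ that are excluded from the optimality theory of [8].

## 4 The Categorical Model

Put $\theta=\sqrt{np}$ and $\mu=\sqrt{nq}$. Using a $\mathrm{Poi}(n/2)$ number of observations gives independent counts $N_j\sim\mathrm{Poi}(\theta_j^2/2)$. Given $N_j$, draw $Y_j\ge0$ with $Y_j^2\sim\chi^2_{1+2N_j}$. By the Poisson mixture representation of the noncentral chi-squared law, we may write
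$$Y_j=|\theta_j+Z_j|,\qquad Z_j\ \text{i.i.d. }N(0,1).\tag{5}$$
We always reject if $\ell_\infty(Y,\mu)>R$. List the values of $\mu$ as $\nu_1\le\dots\le\nu_d$, repeating some if necessary. There are two further tests.

**Test A.** This applies when the $g$ largest entries of the list are at least $1$, where $g\in\{1,2\}$. Choose $\tau\in[\frac1{2\sqrt d},\frac1{\sqrt d}]$ with $|\sin\tau\nu|\ge1/(30\sqrt d)$ for these $g$ entries. Section 8.2 shows that this is possible. Put
$$f_\omega(x)=e^{\omega^2/2}\,\mathbb E\cos\Big(\omega\sqrt{\chi^2_{1+2x}}\Big),\qquad\hat\Delta(\omega)=2\sum_j\big(f_\omega(N_j)-\cos\omega\mu_j\big).$$
Reject if $\|\hat\Delta\|_{2d,\tau}^2>96de^{16d}(n\wedge k)/\delta$.

**Test B.** This applies when $\nu_d<1$. Split the observations at random into $2d$ subsamples. For $1\le m\le2d$, let $U_m$ count the categories that appear in each of the first $m$ subsamples. Its mean is
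$$u_m(\theta)=\sum_jv(\theta_j)^{2m},\qquad v(x)=\big(1-e^{-x^2/(4d)}\big)^{1/2}.$$
Reject if $|U_m-u_m(\mu)|^2>2d\,u_m(\mu)/\delta$ for some $m$.

Let $B=\sqrt k$ if $d=2$, and $B=\sqrt{n\wedge k}$ if $d\ge3$. We state the guarantee in a form that also applies to a subset of the categories.

**Proposition 4.1.** *Let $2\le d\le c\log k$ and $n\ge k^{2/3}$. Let $\theta,\mu\in[0,\infty)^K$ with $K\le k$, $\|\theta\|^2\vee\|\mu\|^2\le n$ and $\ell_\infty(\theta,\mu)\le2R$. For each applicable test there is an event of probability at least $1-\delta$ on which the test accepts if $\ell(\theta,\mu)=0$, and on which acceptance implies*
$$\ell(\theta,\mu)^2\le C(k/d)(B/k)^{2/r}.$$
*Here $r=4d-4$ for Test B and for Test A with $g=1$. For Test A with $g=2$ we assume $n\ge k$, and $r=\max(2d,4d-8)$.*

**Theorem 4.1.** *For all $n\ge1$ and $2\le d\le k$,*
$$\rho_C^2\le C\Big(1\wedge\frac{\psi^*}{n}\Big),\qquad\psi^*=\frac kD\Big(\frac Bk\Big)^{\frac1{2D-2}}.$$
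*There is $C_0=C_0(\alpha)$ such that $\psi^*$ can be replaced by $\psi_C$ whenever $d=2$, or $n\le k$, or $d\ge\sqrt{\log k}$, or $n\ge C_0k\log k$.*

## 5 Optimality

**Theorem 5.1.** *For all $n\ge1$ and $2\le d\le k$, we have $\rho_G^2\ge c\psi_G/n$.*

**Theorem 5.2.** *For all $n\ge1$ and $2\le d\le k$, we have $\rho_C^2\ge c(1\wedge\psi_C/n)$.*

Together with Theorems 3.1 and 4.1, these prove (1). Solving for $n$ gives the sample complexity.

**Corollary 5.1.** *Fix $d$ and a sufficiently small $\epsilon>0$. As $k\to\infty$, the least $n$ with $\rho_C\le\epsilon$ has order $k^{3/4}$ if $d=2$, and order $k^{(4d-6)/(4d-5)}$ if $d\ge3$.*

The hard instances explain why the two models differ. A hard Gaussian null uses all $d$ values to match $2d-1$ moments of an alternative. For $d\ge3$ and $n\le k$, a hard categorical null uses $d-1$ very small values to match $2d-3$ moments. Its last value belongs to heavier categories, whose fluctuations hide the first unmatched moment. When $n$ is much larger than $k$, one more value is needed to carry the remaining mass. This changes $4d-4$ to $4d-8$.

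## 6 Two Samples and Unrestricted Nulls

Suppose $p$ and $q$ are both unknown, and we have independent samples of sizes $n$ and $m$. Let $\rho_2(n,m,k)$ be the separation for testing $H(p,q)=0$ against $H(p,q)>\rho$, with the errors maximized over all such pairs.

**Theorem 6.1.** *For all $n,m\ge1$ and $k\ge2$,*
$$\rho_2^2\asymp1\wedge\frac{k}{(n\wedge m)\log k}.$$

By sample splitting and (5), it suffices to work in the following model. Let $a=(\theta,\mu)\in[0,\infty)^{2k}$. We observe three independent copies $Y^{(0)},Y^{(1)},Y^{(2)}$ of $(|a_j+Z_j|)_{j\le2k}$. Let $\sigma_j=1$ for $j\le k$ and $\sigma_j=-1$ for $j>k$. With $\Omega^2=1+(\log k)/100$, use a band-limited deconvolution kernel, as in [7]:
$$\hat g(x)=\frac1{2\pi}\int\kappa(\omega/\Omega)e^{\omega^2/2-i\omega x}d\omega,\qquad\Gamma_y(t)=\int_{-t}^t\hat g(x-y)\,dx .$$
Define
$$\hat F^{(l)}=\sum_j\sigma_j\Gamma_{Y_j^{(l)}},\qquad w(t)=\sum_j\big(1+|t-Y_j^{(0)}|\big)^{-2},\qquad T=\int_0^\infty\frac{\hat F^{(1)}\hat F^{(2)}}{w}.$$
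Reject if the two halves of $Y^{(0)}$ are more than $2R$ apart in $\ell_\infty$, or if $T>C_1k^{3/5}$ for a sufficiently large constant $C_1$.

**Proposition 6.1.** *On an event of probability at least $1-2\delta$, this test accepts if $\ell(\theta,\mu)=0$, and acceptance implies $\ell(\theta,\mu)^2\le Ck/\log k$.*

## 7 Discussion

Three questions remain open.

1. *The transition near $n=k$.* If $3\le d<\sqrt{\log k}$ and $k<n<C_0k\log k$, we only place $n\rho_C^2$ between constant multiples of $\psi_C$ and $k^{1-1/(4d-4)}/d$.
2. *Individual nulls.* The upper bounds hold for every null, but they are shown to be sharp only in the worst case for each $d$.
3. *Exact constants.* Our results give rates. They do not recover the exact Gaussian local risk that [8] obtains for fixed $k$ under its gap conditions.

## 8 Proofs

### 8.1 Interpolation and Smoothing

*Proof of Proposition 2.1.* Newton's interpolation formula gives (2), with divided differences $c_m=F[w_1,\dots,w_{m+1}]$ for $m<2s$ and $|c_{2s}(w)|=|F[w_1,\dots,w_{2s},w]|$.

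Every divided difference of order $m$ has modulus at most $N^m/m!$. On the circle, it is a complete homogeneous symmetric polynomial with $\binom Nm$ monomials. On the line, the bound follows from the Hermite–Genocchi formula. For $m\le r$,
$$N^m/m!=(N/r)^m\,r^m/m!\le e^r(1\vee N/r)^r .$$

For $m>r$, we first have $N^m/m!\le N^{m-r}N^r/r!$. Next, any $r+2$ of the nodes $w_1,\dots,w_{2s},w$ involve at least $r/2+1$ entries of the original list. So they include two nodes $x,y$ with $|x-y|\ge\eta$. Apply the identity
$$F[S]=\frac{F[S\setminus x]-F[S\setminus y]}{y-x}$$
until only $r+1$ nodes remain. This gives the second bound $(2/\eta)^{m-r}N^r/r!$. ∎

*Proof of Proposition 2.2.* Let $\omega\in[0,\tau)$. Evaluate (2) at $w=e^{i\tau t}$ and multiply by $e^{i\omega t}$. Sum over $t=\theta_j$ and subtract the sum over $t=\mu_j$. Since $\Pi_{2s}(e^{i\tau\mu_j})=0$, the remainder has modulus at most
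$$\sup_w|c_{2s}(w)|\sum_j\big(|\Pi_{2s}(e^{i\tau\theta_j})|-|\Pi_{2s}(e^{i\tau\mu_j})|\big).$$
The coefficients of $\Pi_m$ have absolute sum at most $2^m$. The function $|\Pi_{2s}|=\prod_i|w-v_i|^2$ is a trigonometric polynomial of degree $s$ whose coefficients have absolute sum at most $4^s$. Also $\Delta(0)=0$ and $|\Delta|$ is even. Therefore
$$|\Delta(\omega+N\tau)|\le C^s\eta^{-(2s-r)}(1\vee N/r)^r\Big(\sum_{m=0}^{2s-1}|\Delta(\omega+m\tau)|^2+\sum_{m=1}^s|\Delta(m\tau)|^2\Big)^{1/2}.$$
Square, integrate over $\omega\in[0,\tau)$, and sum over the at most $2\Omega/\tau$ integers $N\in[0,\Omega/\tau]$. ∎

*Proof of Proposition 2.3.* Constants in this proof depend on $A$. Choose $c_A\le1$ so that $A^d\le k^{1/20}$. Put $h=2Ad^{-1/2}(B/k)^{1/r}$, so that $h^2\ge k^{-1/4}/\log k$. Since $(2A)^r\ge dA^d$ and $r\ge4$, condition (3) gives
$$\bar\Delta(1)\le k^{11/20},\qquad\bar\Delta(x)\le k^{11/20}+k(hx)^4/d\quad(1\le x\le1/h).$$

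Fix $u\ge h$ and let $\Omega=h^{-1}(h/u)^{3/4}$. Define $F_\theta(t)=\sum_j\mathbb P(\theta_j+\xi/\Omega\le t)$, and define $F_\mu$ likewise. Fourier inversion gives
$$\|F_\theta-F_\mu\|_\infty\le\int_0^\Omega\frac{|\Delta(\omega)|}{\omega}\,d\omega .$$
On $[0,k^{-3/10}]$ use $|\Delta(\omega)|\le K\omega\,\ell_\infty(\theta,\mu)$. On $[k^{-3/10},1]$ use Cauchy–Schwarz and the bound on $\bar\Delta(1)$. These ranges contribute at most $Ck^{7/10}\sqrt{\log k}$. Cover $[1,\Omega]$ by the $O(\log k)$ blocks $[x/2,x]$ with $x=2^{-i}\Omega\ge1$. Each contributes at most $2\bar\Delta(x)$. Hence
$$\|F_\theta-F_\mu\|_\infty\le Ck^{7/10}\log k+Ck(h/u)^3/d.\tag{6}$$

Sort both vectors. To each value $\nu$ of $\mu$, attach the first point $t\ge\nu+u/3$ of the grid $(u/3)\mathbb Z$. At most $2d$ grid points are used. If $\theta_j>\mu_j+u$, then $\mu_j\le t-u/3$ and $\theta_j>t+u/3$ for one of them. By sortedness, the number of such $j$ for a given $t$ is
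$$\big(\#\{j:\mu_j\le t-u/3\}-\#\{j:\theta_j\le t+u/3\}\big)_+\le|F_\mu(t)-F_\theta(t)|+\sum_x\mathbb P(\xi>\Omega|x-t|).$$
Here $x$ runs over the entries of $\theta$ and $\mu$ with $|x-t|\ge u/3$. For fixed $x$, the sum of these tail probabilities over the whole grid is at most $C(\Omega u)^{-12}=C(h/u)^3$.

Displacements to the left are handled symmetrically. With (6), we obtain
$$\#\{j:|\theta_j-\mu_j|>u\}\le Ck(h/u)^3+Ck^{7/10}\log^2k\qquad(u\ge h).$$
Multiply by $2u$ and integrate up to $A\sqrt{\log k}$, using the trivial bound $K$ for $u<h$. This gives $\ell^2\le Ckh^2+Ck^{7/10}\log^3k\le Ckh^2$. ∎

### 8.2 Upper Bounds

In each case we exhibit, for every parameter, an event of probability at least $1-\alpha/2$ with two properties. On it, the test accepts under the null, and acceptance implies the claimed bound on the distance. This bounds the separation.

*Proof of Proposition 6.1.* Three integrations by parts give $|\hat g(x)|\le Ce^{\Omega^2}(1+|x|)^{-3}$. Since $\int\hat g=1$, for $t,y\ge0$ we have
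$$|\Gamma_y(t)-\mathbb I\{t\ge y\}|\le Ce^{\Omega^2}(1+|t-y|)^{-2}.$$
For $Y=|a_j+Z|$ we have $|Y-a_j|\le|Z|$, and so
$$|\Gamma_Y(t)-\mathbb I\{t\ge a_j\}|\le Ce^{\Omega^2}(1+|Z|)^2(1+|t-a_j|)^{-2}.\tag{7}$$
The function $\Gamma_y$ is even in $y$. Hence $\mathbb E\Gamma_Y(t)=\mathbb P(|a_j+\xi/\Omega|\le t)$. Write $F=\mathbb E\hat F^{(1)}$, which vanishes under the null.

Condition on $Y^{(0)}$, and assume $\max_j|Y_j^{(0)}-a_j|\le R$. The $\ell_\infty$ check then passes under the null, and passing it implies $\ell_\infty(\theta,\mu)\le4R$. Let $w_j$ be the $j$th term of $w$, so that $\int w_j\le2$. Let $\zeta_j$ be the centered $j$th term of $\hat F^{(1)}$, and let $\zeta=\sum_j\zeta_j$. By (7),
$$\mathbb E\zeta_j(t)^2\le Vw_j(t)^2,\qquad V=Ce^{2\Omega^2}(1+R)^4\le Ck^{1/10}.$$

Work in $L^2([0,\infty),dt/w)$. For any $f$, independence and Cauchy–Schwarz give
$$\mathbb E\langle f,\zeta\rangle^2\le\sum_j\int\frac{f^2w_j}{w^2}\int\frac{\mathbb E\zeta_j^2}{w_j}\le2V\|f\|^2 .$$
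Also $\mathbb E\|\zeta\|^2\le V\int w\le4kV$. Thus $\mathbb ET=\|F\|^2$ and $\operatorname{Var}T\le4V\|F\|^2+8kV^2$. With probability at least $1-\delta$,
$$\big|T-\|F\|^2\big|\le\delta^{-1/2}\big(2\sqrt V\|F\|+3\sqrt k\,V\big).$$
On this event the null is accepted, and acceptance implies $\|F\|^2\le Ck^{3/5}$. In that case $\int|F|\le\sqrt{4k}\,\|F\|\le Ck^{4/5}$.

Let $A_\theta$ be the law of $|\theta_J+\xi/\Omega|$ with $J$ uniform on $[k]$, and define $A_\mu$ likewise. Their Wasserstein distances satisfy $W_1=k^{-1}\int|F|$ and $W_\infty\le4R$. On the line, the quantile coupling is optimal for all orders, so $W_2^2\le W_1W_\infty$. By the triangle inequality,
$$k^{-1/2}\ell(\theta,\mu)\le W_2(A_\theta,A_\mu)+2(\mathbb E\xi^2)^{1/2}/\Omega\le C/\sqrt{\log k}.\qquad∎$$

*Proof of the upper bound in Theorem 6.1.* Let $n\le m$. The claim is trivial for bounded $n$, since $H^2\le2$. Otherwise take three subsamples of independent $\mathrm{Poi}(n/6)$ sizes from each sample. The data run out with probability at most $\delta$. Apply (5) and Proposition 6.1 with $\theta=\sqrt{np/3}$ and $\mu=\sqrt{nq/3}$. ∎

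*Proof of Theorem 3.1.* Suppose $d\le c\log k$. On the event $\|X-\theta\|_\infty\le R$, the first check in (4) passes under the null, and passing it implies $\ell_\infty(\theta,\mu)\le2R$. Only frequencies up to $2\sqrt d$ are used, so
$$\mathbb E\|\hat\Delta-\Delta\|_{d,\tau}^2\le3de^{4d}k.$$
By Markov's inequality, with probability at least $1-\delta$ the second check passes under the null, and passing it implies $\|\Delta\|_{d,\tau}\le C^d\sqrt k$. Proposition 2.2 with $s=d$, $r=2d$ and $\eta=1$ gives (3) with $B=\sqrt k$. Proposition 2.3 then gives $\ell^2\le C\psi_G$.

If $d>c\log k$, then $\psi_G\asymp k/\log k$. Using auxiliary Gaussian noise, split $X$ into three independent $N(\theta,3I_k)$ vectors, and rescale to unit variance. Translate so that $\min_j\mu_j\ge2R$. Reject if the first copy is more than $R$ from $\mu$ in $\ell_\infty$. With probability at least $1-\delta$, this check passes under the null and fails if $\theta$ has a negative entry. Now take absolute values, simulate the second sample from $\mu$, and apply Proposition 6.1. ∎

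*Proof of Proposition 4.1.* In every case the stated $B$ and $r$ satisfy the numerical conditions of Proposition 2.3.

**Test A.** Put $\eta=1/(30\sqrt d)$. Let $\nu\ge1$ and let $\tau$ be uniform on its interval. Then $\tau\nu$ is uniform on an interval of length at least $1/(2\sqrt d)$. Hence
$$\mathbb P(|\sin\tau\nu|<\eta)\le\eta(1+4\pi\sqrt d)<1/2,$$
and a suitable $\tau$ exists.

Consider the list of the $s=2d$ points $e^{\pm i\tau\nu_l}$, and a sublist of diameter less than $\eta$. If it contains one of the $2g$ points coming from the largest entries, then it lies in the open upper or lower half-plane, and has at most $d$ members. Otherwise it has at most $2d-2g$ members. So the list is $(r,\eta)$-spread with $r=\max(2d,4d-4g)$. Moreover $2s-r\le8$ and $\tau r\ge\sqrt d$.

By (5), $\hat\Delta$ is unbiased for the function $\Delta$ of the pair $\theta^\pm,\mu^\pm$. For $\omega\le4\sqrt d$,
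$$\operatorname{Var}f_\omega(N_j)\le\mathbb E\big(f_\omega(N_j)-f_\omega(0)\big)^2\le4e^{16d}(1\wedge\theta_j^2).$$
Therefore $\mathbb E\|\hat\Delta-\Delta\|^2_{2d,\tau}\le96de^{16d}(n\wedge k)$. With probability at least $1-\delta$, the null is accepted and acceptance implies $\|\Delta\|_{2d,\tau}\le C^dB$. Since $\eta^{-8}\le C^d$, Propositions 2.2 and 2.3 give the claim.

**Test B.** Put $b^2=2d/\delta$. Each $U_m$ is a sum of independent Bernoulli variables. So with probability at least $1-\delta$, we have $|U_m-u_m(\theta)|\le b\sqrt{u_m(\theta)}$ for all $m\le2d$. On this event the null is accepted. Acceptance implies $|\sqrt{u_m(\theta)}-\sqrt{u_m(\mu)}|\le b$, and hence
$$|u_m(\theta)-u_m(\mu)|\le2b\sqrt{u_m(\mu)}+b^2.\tag{8}$$

Let $\eta=v(\nu_d)$ and $S=u_1(\mu)$. Then $\eta^2\le1/8$, $S\le n\wedge k\eta^2$ and $u_m(\mu)\le\eta^{2m-2}S$. The real list $\pm v(\nu_1),\dots,\pm v(\nu_d)$ is $(r,\eta)$-spread with $r=4d-4$, by the argument used for Test A.

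Put $x=v(\theta)^\pm$, $y=v(\mu)^\pm$ and $E_m=|\sum_j(\Pi_m(x_j)-\Pi_m(y_j))|$. The odd power sums of $x$ and $y$ vanish. The coefficient of $w^l$ in $\Pi_m$ has modulus at most $\binom ml\eta^{m-l}$. So $E_0=E_1=0$, and (8) gives
$$E_m\le C^d\big(\eta^{m/2-1}\sqrt S+1\big),\qquad2\le m\le4d.\tag{9}$$

We claim that
$$(N\wedge2/\eta)^{(m-r)_+}E_m\le C^dB\qquad\text{for }N\le d(k/B)^{1/r}.\tag{10}$$
The first term in (9) vanishes if $\eta=0$. Otherwise, bound the factor in (10) by $16\eta^{-(m-r)_+}$. The resulting exponent of $\eta$ is $m/2-1-(m-r)_+\ge\min(0,2d-5)$. So this term contributes at most $C^d\sqrt S\le C^dB$ if $d\ge3$, and at most $C^d\sqrt S/\eta\le C^d\sqrt k$ if $d=2$. For the second term in (9), use $k\le B^d$ to get
$$1\vee N^4\le d^4(k/B)^{1/(d-1)}\le d^4B.$$
This proves (10).

The polynomial $\Pi_{4d}$ is nonnegative and vanishes at every $y_j$. Summing (2) with $N=\sqrt d\,\omega$ and using (10) therefore gives (3) for the pair $\sqrt d\,x,\sqrt d\,y$. Their $\ell_\infty$ distance is at most $\sqrt d$. Proposition 2.3 yields
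$$d\,\ell(v(\theta),v(\mu))^2\le C(k/d)(B/k)^{2/r}.$$

It remains to undo the increasing map $v$. Sort both vectors. On $[0,2\sqrt d]$ we have $v'\ge1/(2e\sqrt d)$, so the coordinates with $\theta_j\le2\sqrt d$ satisfy the required bound. If $\theta_j>2\sqrt d$, then $v(\theta_j)^2-\eta^2\ge1/2$, and so $\Pi_{4d}(v(\theta_j))\ge4^{-d}$. By (9) there are at most $C^d\sqrt k$ such coordinates. Each contributes at most $4R^2$. For small $c$, their total is at most $Ck^{2/3}\le Ck^{3/4}/d$, which is within the claimed bound. ∎

*Proof of Theorem 4.1.* If $d>c\log k$, then $\psi^*\asymp\psi_C\asymp k/\log k$. Simulate a sample from $q$ and use the upper bound in Theorem 6.1.

Now let $d\le c\log k$. Since $\psi^*\ge k^{3/4}/d$, the first claim is trivial if $n$ is bounded or $n<k^{2/3}$. Otherwise the Poisson sample size exceeds $n$ with probability at most $\delta$. On the event $\max_j|Z_j|\le R$, the $\ell_\infty$ check passes under the null, and passing it implies $\ell_\infty(\theta,\mu)\le2R$. Use Test A with $g=1$ if $\nu_d\ge1$, and Test B otherwise. Since $\ell(\theta,\mu)^2=nH(p,q)^2$, Proposition 4.1 proves the first claim.

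We have $\psi^*=\psi_C$ if $d=2$ or $n\le k$. In the other cases $\psi^*/\psi_C\le k^{1/D^2}$, which is at most $e$ when $d\ge\sqrt{\log k}$.

Finally let $d\ge3$ and $n\ge C_0k\log k$. If $\nu_{d-1}\ge1$, use Test A with $g=2$. Otherwise $\nu_{d-1}<1$, while $\nu_d\ge\sqrt{n/k}>1+6R$ for large $C_0$. Suppose $\max_j|Z_j|\le R$ and $\ell_\infty(\theta,\mu)\le2R$. Then $\{j:Y_j\le1+3R\}$ equals the deterministic set of coordinates matched to null values below $1$. Apply Test B to these coordinates, with $d-1$ in place of $d$. Apply Test A to the others, with $d=2$ and $g=1$. Acceptance of both implies
$$\ell(\theta,\mu)^2\le Ck^{1-1/(4d-8)}/d+Ck^{3/4}\le C\psi_C.\qquad∎$$

### 8.3 Lower Bounds

To *shuffle* a vector means to permute its coordinates uniformly at random. The first lemma is a consequence of the permanent bound of Han and Niles-Weed [10]. We include a proof for completeness.

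**Lemma 8.1.** *Let $\bar P$ be the average of $P_1,\dots,P_K$, and suppose $I=K^{-1}\sum_j\chi^2(P_j\|\bar P)\le1/2$. Then the shuffle of $\bigotimes_jP_j$ is within total variation $\sqrt I$ of $\bar P^{\otimes K}$.*

*Proof.* The second moment of the likelihood ratio is $\operatorname{per}(M)/K!$, where $M_{ij}=\int dP_i\,dP_j/d\bar P=1+\Sigma_{ij}$. The matrix $\Sigma$ is positive semidefinite, has zero row sums, and has trace $KI$.

Let $z_0$ be a standard complex Gaussian. Let $(z_j)_{j\ge1}$ be an independent circular complex Gaussian vector with covariance $\Sigma$, so that $\sum_{j\ge1}z_j=0$. Put $W=K^{-1}\sum_{j\ge1}|z_j|^2$. Wick's formula and the AM–GM inequality give
$$\operatorname{per}(M)=\mathbb E\prod_j|z_0+z_j|^2\le\mathbb E(|z_0|^2+W)^K=K!\sum_{l\le K}\frac{\mathbb EW^l}{l!}\le\frac{K!}{\det(I_K-\Sigma/K)}\le\frac{K!}{1-I}.$$
So the $\chi^2$ divergence is at most $2I$. ∎

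We also need a rounding step. Suppose a prior $G$ has all its weights at least $K^{-1/4}$, with $K$ large. Choose a vector of length $K$ whose empirical law $\tilde G$ has the same atoms, with weights within $1/K$ of those of $G$. Then $G/2\le\tilde G\le2G$ and $\chi^2(\tilde G\|G)\le K^{-3/2}$. Hence
$$\mathrm{TV}(\tilde G^{\otimes K},G^{\otimes K})\le K^{-1/4}.\tag{11}$$

**Lemma 8.2.** *Let $P_0,P_1,Q$ be discrete laws, and let $\Lambda=\sum_x(P_1(x)-P_0(x))^2/Q(x)$. The shuffles of $P_0^{\otimes K}\otimes Q^{\otimes m}$ and $P_1^{\otimes K}\otimes Q^{\otimes m}$ are within total variation $2K\sqrt{\Lambda/m}$.*

*Proof.* Let $\epsilon=\mathrm{TV}(P_0,P_1)>0$. Write $P_i=(1-\epsilon)P_*+\epsilon R_i$ with $R_i=(P_i-P_{1-i})_+/\epsilon$. Then $\chi_i:=\chi^2(R_i\|Q)\le\Lambda/\epsilon^2$. Condition on the number $T\sim\mathrm{Bin}(K,\epsilon)$ of draws from $R_i$, and on the draws from $P_*$. It suffices to compare the shuffles of $R_i^{\otimes T}\otimes Q^{\otimes m}$ for $i=0,1$.

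Let $S,S'$ be independent uniform $T$-subsets of $[m+T]$. Relative to $Q^{\otimes(m+T)}$, the likelihood ratio of the $i$th shuffle has second moment
$$\mathbb E(1+\chi_i)^{|S\cap S'|}\le\Big(1+\frac{\chi_iT}{m+T}\Big)^T\le e^{T^2\chi_i/m}.$$
Since $1\wedge\frac12\sqrt{e^x-1}\le\sqrt x$, each shuffle is within total variation $T\sqrt{\Lambda/m}/\epsilon$ of $Q^{\otimes(m+T)}$. Now use $\mathbb ET=K\epsilon$. ∎

Two reductions apply to both theorems.

First, for bounded $k$ the claims say that the squared separation is at least $c/n$. This follows by comparing a constant null vector with its perturbation by $(t,-t,0,\dots,0)$, where $t=c/\sqrt n$. So we may take $k$ large.

Second, the separation is nondecreasing in $d$, and both rates have order $k/\log k$ for $d\ge\lfloor c_0\log k\rfloor$. So we may take $d\le c_0\log k$ for a small constant $c_0$. Then $D=d$.

Below, $\gamma$ is a small constant. We construct a mixture of nulls and a mixture of alternatives whose total variation distance is at most $C\sqrt\gamma+o(1)$ as $k\to\infty$. For small $\gamma$, this rules out a total error of $\alpha$.

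*Proof of Theorem 5.1.* Rescale to $n=1$. Let $J\sim\mathrm{Bin}(2d,1/2)$ and $dh^2=\gamma k^{-1/(2d)}$. Let $G_0$ and $G_1$ be the laws of $h(J-d)$ given that $J$ is odd and even, respectively. Then $G_0$ has $d$ atoms, each of weight at least $4^{-d}\ge k^{-1/4}$. The null $\mu$ is a rounding of $G_0$. The alternative has i.i.d. entries from $G_1$, so that $\ell(\theta,\mu)^2\ge kh^2$.

Let $\epsilon_l$ be the difference of the $l$th moments of $G_1$ and $G_0$. It vanishes for $l<2d$, since it is a finite difference of order $2d$. It vanishes for odd $l$ by symmetry. For even $l$, comparison with Gaussian moments gives $|\epsilon_l|\le2(dh^2/2)^{l/2}(l-1)!!$.

Let $P_i=G_i*N(0,1)$. The law $G_0$ has mean zero and variance at most $1$. By Jensen's inequality, the density of $P_0$ is at least $e^{-1/2}$ times the standard normal density. The Hermite expansion then gives
$$\chi^2(P_1\|P_0)\le e^{1/2}\sum_l\frac{\epsilon_l^2}{l!}\le C(dh^2)^{2d}\le\frac{C\gamma}k .$$
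Thus $\mathrm{TV}(P_0^{\otimes k},P_1^{\otimes k})\le C\sqrt\gamma$.

It remains to compare the shuffled null with $P_0^{\otimes k}$. Let $J'$ be an independent copy of $J$. Convexity of $\chi^2$ and the same moment comparison bound the quantity in Lemma 8.1:
$$I\le16\,\mathbb E\big(e^{h^2(J-J')^2}-1\big)\le16\big((1-2dh^2)^{-1/2}-1\big)\le C\gamma.$$
Lemma 8.1 and (11) finish the proof. ∎

*Proof of Theorem 5.2.* We work with independent counts $\mathrm{Poi}(\lambda_j)$, where always $\sum_j\lambda_j\ge2n$. With probability at least $1-2/n$, these counts yield $n$ i.i.d. draws from $\lambda/\sum_j\lambda_j$. In both constructions $n\ge\sqrt k$, so a lower bound in this model transfers to the categorical model.

**Case 1: $d=2$, or $d=3$ and $n>k$.** The separation is nonincreasing in $n$, so we may assume $n\ge k^{1-1/(2d)}$. Put $a=2n/k$ and $u=\gamma\sqrt a\,k^{-1/(4d)}$, so that $u\le\gamma a$. Let $G_0$ and $G_1$ be the laws of $a+uJ$ given that $J\sim\mathrm{Bin}(2d,1/2)$ is odd and even, respectively. Their weights are multiples of $1/32$.

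Let the first $K=32\lfloor k/32\rfloor$ intensities have empirical law $G_0$ under the null and $G_1$ under the alternative. Set the others to $a+u$. Both vectors have the same sum, which lies in $[2n,14n]$. Each of the first $K$ alternative intensities is at least $u$ away from every null intensity, and all intensities are at most $7a$. Hence
$$H^2\ge\frac{cku^2}{an}=\frac{c\gamma^2k^{1-1/(2d)}}n.$$

For both vectors, Lemma 8.1 applies to the first $K$ coordinates with $I\le e^{36u^2/a}-1\le C\gamma^2$. Let $P_i$ be the Poisson mixture over $G_i$. Then $P_0\ge c\,\mathrm{Poi}(\lambda_0)$ with $\lambda_0=a+u$. We use the identity
$$\sum_x\frac{\mathrm{Poi}(\lambda)(x)\,\mathrm{Poi}(\lambda')(x)}{\mathrm{Poi}(\lambda_0)(x)}=e^{(\lambda-\lambda_0)(\lambda'-\lambda_0)/\lambda_0}.$$
Expand the exponential and note that the first $2d-1$ moments of $G_0$ and $G_1$ agree. This gives $\chi^2(P_1\|P_0)\le C(u^2/a)^{2d}\le C\gamma/k$, which settles Case 1.

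**Case 2: $d\ge3$ and $n\le k$, or $d\ge4$ and $n>k$.** Let $L=2d-4$ in the first situation and $L=2d-6$ in the second. With $B=\sqrt{n\wedge k}$, we have
$$\psi_C=(k/d)(B/k)^{1/(L+2)}\ge k^{3/4}/d .$$
By monotonicity in $n$, we may assume $n\ge\sqrt k$.

*The priors.* Let $\mathcal Y=\{0,1,4,\dots,L^2\}\cup\{2,3\}$. For $y\in\mathcal Y$ put
$$a(y)=\frac{L!^2}{\prod_{y'\in\mathcal Y\setminus\{y\}}|y-y'|}.$$
Parity alternates along the $L+3$ ordered points of $\mathcal Y$. The formula for a divided difference therefore gives $\sum_y(-1)^ya(y)y^l=0$ for $0\le l\le L+1$. Let $G_0$ and $G_1$ be the probability laws proportional to $a$ on the odd and even points, respectively. They have the same normalizing constant and the same first $L+1$ moments. The law $G_0$ has $L/2+1$ atoms.

Direct calculation gives $a(0)=1/6$ and
$$a(j^2)=\frac{2b_j}{(j^2-2)(j^2-3)},\qquad b_j=\prod_{i=1}^j\frac{L-i+1}{L+i}\qquad(1\le j\le L).$$
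For $y\in\{2,3\}$ it gives $a(y)=\big(y\prod_{j=1}^L|1-y/j^2|\big)^{-1}\asymp1$. We have $4^{-L}\le b_j\le1$. With $b_0=1$, we also have
$$b_j\le b_i\,e^{-(j^2-i^2)/(2L)}\qquad(0\le i\le j).\tag{12}$$
So the normalizing constant has order one, $G_1(\{0\})\ge c$ and $\int y\,dG_0\le C$. All weights are at least $c4^{-L}L^{-4}$. By (12) and the inequality $y^le^{-y/(2L)}\le(2L)^ll!$,
$$\int y^l\,dG_i\le C(2L)^l\,l!\qquad(i=0,1).\tag{13}$$

We also need
$$\int y^{2l}\,dG_0\le3(36L)^l\,l!\int y^l\,dG_0 .\tag{14}$$
For odd $j\ge3$, let $j'$ be the odd number among $(j\pm1)/2$. Then $j/3\le j'\le2j/3$, so (12) gives $a(j^2)\le a(j'^2)e^{-j^2/(4L)}$. Hence $j^{4l}a(j^2)\le(36L)^ll!\,j'^{2l}a(j'^2)$. The map $j\mapsto j'$ is at most two-to-one. At the remaining atoms $1$ and $3$ we have $y^{2l}\le3^ly^l$. This proves (14).

*The hypotheses.* Put $u=\gamma(\psi_C\wedge n)/k$ and $\beta=2Lu$, so that
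$$\beta\le4\gamma(B/k)^{1/(L+2)}.$$
Under both hypotheses, give $m=\lceil B^2/(4L)\rceil$ categories the intensity $8L$. If $n>k$, give one more category the intensity $2n$. These intensities already sum to at least $2n$.

Call the remaining $K\ge k/2$ categories light. Under the null, their intensities are $u$ times a rounding of $G_0$. The rounding step applies when $c_0$ is small. Under the alternative, they are $u$ times i.i.d. draws from $G_1$.

The null has at most $d$ values, all at least $u$, and its total intensity is at most $Cn$. With probability $1-o(1)$, the alternative has at least $ck$ zero entries. On that event,
$$H^2\ge cku/n=c\gamma(1\wedge\psi_C/n).$$

*Comparison with independent coordinates.* Let $P_i$ be the mixture of $\mathrm{Poi}(uy)$ over $y\sim G_i$. Let $\lambda$ be a uniformly chosen light null intensity. The quantity in Lemma 8.1 satisfies
$$1+I=\sum_{x\ge0}\frac{\mathbb E\lambda^{2x}e^{-2\lambda}}{x!\,\mathbb E\lambda^xe^{-\lambda}}\le1+\sum_{x\ge1}\frac{\mathbb E\lambda^{2x}}{x!\,\mathbb E\lambda^x}\le1+12\sum_{x\ge1}(18\beta)^x\le1+C\gamma .$$
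The first inequality uses $e^{-2\lambda}\le e^{-\lambda}$ and the negative correlation of $\lambda^x$ and $e^{-\lambda}$ under the law tilted by $\lambda^x$. The second uses (14). By Lemma 8.1 and (11), the shuffled light null counts are within $C\sqrt\gamma+o(1)$ of $P_0^{\otimes K}$.

*Hiding the difference.* Expand $e^{-uy}$ in a power series, and use the matched moments and (13). This gives
$$|P_1(x)-P_0(x)|\le C\sum_{l\ge x\vee(L+2)}\binom lx\beta^l\le C(2\beta)^{x\vee(L+2)}.$$
Let $Q=\mathrm{Poi}(8L)$. For $x\le L+2$ we have $Q(x)\ge e^{-8L}$. Light intensities are at most $uL^2$, so $P_i(x)/Q(x)\le e^{8L}\beta^x$ for every $x$. Treating $x\le L+2$ and $x>L+2$ separately, we obtain
$$\Lambda=\sum_x\frac{(P_1(x)-P_0(x))^2}{Q(x)}\le(C\beta)^{2L+4}.$$
Shuffle the light categories together with the $m$ categories of intensity $8L$. By Lemma 8.2, replacing $P_0$ by $P_1$ changes the resulting law by at most
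$$2K\sqrt{\Lambda/m}\le4\sqrt L\,\frac kB\,(C\beta)^{L+2}\le4\sqrt L\,(C\gamma)^{L+2}\le C\gamma$$
in total variation. The category of intensity $2n$, if present, is independent of the others and has the same law under both hypotheses. This settles Case 2. ∎

*Proof of the lower bound in Theorem 6.1.* Let $n\le m$. When $q$ is known, the second sample can be simulated. Hence $\rho_2(n,m,k)\ge\rho_C(n,k,k)$. Apply Theorem 5.2 with $d=k$, where $\psi_C\asymp k/\log k$. ∎

## References

[1] Y. Baraud. Non-asymptotic minimax rates of testing in signal detection. *Bernoulli*, 2002.

[2] T. Batu and C. L. Canonne. Generalized uniformity testing. arXiv:1708.04696, 2017.

[3] Q. D. Bui. Sharp dimension-dependent rates for Gaussian mixtures with an unknown common covariance. arXiv:2611.36146, 2026.

[4] C. L. Canonne and K. Wimmer. Identity testing under label mismatch. arXiv:2105.01856, 2021.

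[5] S.-O. Chan, I. Diakonikolas, G. Valiant and P. Valiant. Optimal algorithms for testing closeness of discrete distributions. *SODA*, 2014.

[6] C. Daskalakis, G. Kamath and J. Wright. Which distribution distances are sublinearly testable? *SODA*, 2018.

[7] J. Dedecker and B. Michel. Minimax rates of convergence for Wasserstein deconvolution with supersmooth errors in any dimension. *Journal of Multivariate Analysis*, 2013.

[8] C. Gao. Goodness-of-fit tests for random partitions via symmetric polynomials. *Journal of Machine Learning Research*, 19(33), 2018. arXiv:1709.04606.

[9] Y. Han, J. Jiao and T. Weissman. Local moment matching: A unified methodology for symmetric functional estimation and distribution estimation under Wasserstein distance. *COLT*, 2018. arXiv:1802.08405.

[10] Y. Han and J. Niles-Weed. Approximate independence of permutation mixtures. arXiv:2408.09341, 2024.

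[11] P. Heinrich and J. Kahn. Strong identifiability and optimal minimax rates for finite mixture estimation. *Annals of Statistics*, 2018.

[12] L. Kania, L. Wasserman and S. Balakrishnan. Testing random effects for binomial data. arXiv:2504.13977, 2025.

[13] F. L. Nazarov. Local estimates for exponential polynomials and their applications to inequalities of the uncertainty principle type. *Algebra i Analiz*, 1993.

[14] L. Paninski. A coincidence-based test for uniformity given very sparsely sampled discrete data. *IEEE Transactions on Information Theory*, 2008.

[15] G. Valiant and P. Valiant. Estimating the unseen: An $n/\log(n)$-sample estimator for entropy and support size, shown optimal via new CLTs. *STOC*, 2011.

[16] Y. Wu and P. Yang. Chebyshev polynomials, moment matching, and optimal estimation of the unseen. *Annals of Statistics*, 2019.

[17] Y. Wu and P. Yang. Optimal estimation of Gaussian mixtures via denoised method of moments. *Annals of Statistics*, 2020. arXiv:1807.07237.
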